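\documentclass[a4paper,12pt]{amsart}
\usepackage{mathrsfs,amssymb,array}
\numberwithin{equation}{subsection}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\unit}{(\mathrm{unit})}
\newcommand{\lin}{\text{---}}
\newenvironment{graph}{\begin{array}{*{17}{c@{\,}}}}{\end{array}}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{case}[equation]{}
\theoremstyle{definition}
\newtheorem{de}[subsection]{}

\title[Extremal contractions of types (IC) and (IIB)]
{Threefold extremal contractions of types (IC) and (IIB): a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

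\begin{document}

\begin{abstract}
Mori and Prokhorov described the general hyperplane section through the
irreducible central curve of a $\QQ$-conic bundle germ of type (IC) and of an
extremal curve germ of type (IIB). Starting, as they do, from the general
anticanonical divisor, we derive both descriptions from one weighted blowup
and a few degree counts.
\end{abstract}

\maketitle

\section{Introduction}

\begin{de}
An \emph{extremal curve germ} consists of a complex analytic threefold germ
$(X,C)$ along a reduced complete curve, with terminal singularities, and a
contraction $f:(X,C)\to(Z,o)$ with reduced central fiber $C$ and relatively
ample $-K_X$. When $Z$ is a surface, it is a \emph{$\QQ$-conic bundle germ}.
Otherwise $f$ is birational, and it is \emph{divisorial} or \emph{flipping}
according to whether or not it contracts a divisor. We always assume that $C$
is irreducible.
\end{de}

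\begin{de}
The possible local structures of $C\subset X$ are listed in \cite{Mor88} and
\cite{MP08}. Two of them, (IC) and (IIB), are our subject; their definitions
are recalled in \ref{setup}. Following \cite{KM92}, one describes such a germ
by a general member $H$ of the system $|\OOO_X|_C$ of principal divisors
containing $C$. Put $T:=f(H)$.

We write $\Delta(H,C)$ for the dual graph of the preimage of $C$ on the minimal
resolution of $H$. The vertex $\bullet$ is the proper transform of $C$ and is a
$(-1)$-curve. An exceptional curve is drawn as $\circ$. Its self-intersection
is $-a$ if it is labelled $a$, and $-2$ if it has no label.

Birational germs of type (IC) are flipping and were treated in
\cite[Ch.~8]{KM92}. The next two theorems, which cover the remaining germs of
the two types, are the main results of Mori and Prokhorov \cite{MP14}. Our aim
is to give a simpler proof of them.
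\end{de}

\begin{theorem}\label{main-IC}
Suppose that a $\QQ$-conic bundle germ $(X,C)$ has a point $P$ of type
\textup{(IC)}. Then $P$ has index $5$. The surface $H$ is normal, its only
singular point is $P$, this point is rational, and $\Delta(H,C)$ is
\[
\begin{graph}
&&&&&&\circ&&\circ&\lin&\overset3\circ\\[-3pt]
&&&&&&|&&|\\[-3pt]
\bullet&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\underset3\circ&\lin&
\underset3\circ&\lin&\circ
\end{graph}
\]
\end{theorem}

\begin{theorem}\label{main-IIB}
Suppose that an extremal curve germ $(X,C)$ has a point $P$ of type
\textup{(IIB)}. Then $H$ is normal, its only singular point is $P$, and this
point is rational. The contraction $f$ and the graph $\Delta(H,C)$ are as in
one of the following four cases.

\medskip\noindent
\textbf{Simple $\mathrm{cAx/4}$-point.}
\begin{case}\label{A2}
The contraction is divisorial and $(T,o)$ is an $\mathrm A_2$-point:
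\[
\begin{graph}
\bullet&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\circ\\[-3pt]
&&&&|\\[-3pt]
&&\underset3\circ&\lin&\underset4\circ&\lin&\underset3\circ
\end{graph}
\]
\end{case}
\begin{case}\label{smooth}
The contraction is divisorial and $(T,o)$ is a smooth point:
\[
\begin{graph}
\bullet&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\circ&\lin&
\overset3\circ\\[-3pt]
&&&&&&|\\[-3pt]
&&&&&&\underset4\circ&\lin&\underset3\circ
\end{graph}
\]
\end{case}

\noindent
\textbf{Double $\mathrm{cAx/4}$-point.}
\begin{case}\label{D4}
The contraction is divisorial and $(T,o)$ is a $\mathrm D_4$-point:
\[
\begin{graph}
&&&&&&&&\circ\\[-3pt]
&&&&&&&&|\\
\bullet&\lin&\circ&\lin&\circ&\lin&\overset4\circ&\lin&\overset3\circ&\lin&
\circ\\[-3pt]
&&&&|&&&&|\\[-3pt]
&&\circ&\lin&\circ&&&&\circ
\end{graph}
\]
\end{case}
\begin{case}\label{conic}
The contraction is a $\QQ$-conic bundle:
\[
\begin{graph}
\bullet&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\circ&\lin&\circ&\lin&
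\overset3\circ&\lin&\circ\\[-3pt]
&&&&&&&&|&&&&&&|\\[-3pt]
&&&&&&&&\underset4\circ&&&&&&\circ
\end{graph}
\]
\end{case}
\end{theorem}

\begin{de}
The proof of Theorem \ref{main-IC} in \cite{MP14} studies laminal ideals,
separates four cases, and ends by applying the computations
\cite[10.7, 10.8]{KM92}. We use instead the fact that the central fiber is the
cycle $2mC$, where $m$ is the index. Intersecting it with a coordinate plane,
and with the exceptional divisor of the Kawamata blowup \cite{Kaw96}, leaves
only $m=5$ and $m=7$. A local class group rules out $m=7$. (Kawamata blowups of
$\QQ$-conic bundles are also used in \cite{Pro25}, to construct Sarkisov
links.)

For Theorem \ref{main-IIB} we borrow two things from \cite[\S3]{MP14}: the
weighted blowup with its three special points, and the idea of moving $H$ by
means of a numerically trivial divisor. The simplification comes from proving
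first that one coefficient in the equation of $H$ is nonzero (Lemma
\ref{normal-form}). This is an instance of Mori's method \cite{Mor88} of
testing $H^1=0$ on a thickening of $C$. One computation then gives all four
graphs. No deformations are used, and no extra graphs arise that have to be
excluded.

From the theory of extremal curve germs, surveyed in \cite{MP19}, we need only
the facts in \ref{setup} and \ref{known}. They are also the starting point of
\cite{MP14}.
\end{de}

\section{Preliminaries}

\begin{de}\label{setup}\textbf{Setup.}
Let $m$ be the index of $P$ and let $(X,P)=X^\sharp/\muu_m$, where $X^\sharp$
is the index-one cover. The sign $\sharp$ denotes preimages on this cover.
There are coordinates on which $\muu_m$ acts with weights
$\sigma=(\sigma_i)$ as follows \cite[A.3]{Mor88}.

In type (IC), the index $m\ge5$ is odd and
\[
X^\sharp=\CC^3_{y_1,y_2,y_4},\qquad \sigma=(2,m-2,1),\qquad
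C^\sharp=\{(t^2,t^{m-2},0)\}.
\]

In type (IIB), we have $m=4$ and
\[
X^\sharp=\{\varphi=0\}\subset\CC^4_{y_1,\dots,y_4},\qquad
\sigma=(3,2,1,1),\qquad C^\sharp=\{(t^3,t^2,0,0)\}.
\]
Here $\varphi$ is a semi-invariant congruent to $y_1^2-y_2^3$ modulo
$(y_3,y_4)$, and the quadratic part $\eta(y_3,y_4)$ of $\varphi(0,0,y_3,y_4)$
is nonzero. The point is a \emph{simple} $\mathrm{cAx/4}$-point if $\eta$ has
rank $2$, and a \emph{double} one if $\eta$ has rank $1$.

For a power series $\psi$, let $\psi_d$ be its part of $\sigma$-degree $d$,
and let $\ord\psi$ be the order in $t$ of $\psi|_{C^\sharp}$. For a
semi-invariant this order, when finite, is congruent to the weight modulo $m$.

Let $\mm$ be the maximal ideal of $\OOO_{Z,o}=H^0(\OOO_X)$. Then $H=\{h=0\}$
for a general $h\in\mm$.
\end{de}

\begin{de}\label{known}
We use the following known facts. For (i) see \cite[\S1]{Mor88} and
\cite[\S2]{MP08}. For the smoothness of $Z$ see \cite[Theorem~1.2]{MP08}. The
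rest is in \cite[2.2, 2.10, 2.11]{KM92} for birational $f$, and in
\cite[\S\S1, 3, 4]{MP09} for $\QQ$-conic bundles.
\begin{enumerate}
\item[(i)]
$C\simeq\PP^1$ and $R^1f_*\OOO_X=0$. Hence $H^1(\OOO_V)=0$ for every closed
subspace $V$ of the germ $X$. If $f$ is birational, then $R^1f_*\omega_X=0$.
\item[(ii)]
$X$ is smooth outside $P$, and $-K_X\cdot C=1/m$. If $Z$ is a surface, it is
smooth.
\item[(iii)]
A general $F\in|-K_X|$ is normal and contains $C$. The contraction $F\to F_Z$
of $C$ is a crepant partial resolution of a Du Val point. In type (IC) this
point is $\mathrm D_m$, and removing the vertex $C$ from its diagram leaves
$\mathrm A_{m-1}$. In type (IIB) it is $\mathrm E_6$, and removing $C$ leaves
$\mathrm D_5$. The coordinates in \ref{setup} can be chosen so that
$F^\sharp=\{y_4=0\}$.
\end{enumerate}
We fix such coordinates, and put
\[
(u,e):=(y_1^{m-2}-y_2^2,\ 4)\ \text{ in type (IC)},\qquad
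(u,e):=(y_3,\ 3)\ \text{ in type (IIB)}.
\]
Then $u$ is an equation of $C^\sharp$ on $F^\sharp$, and its weight is $-e$
modulo $m$. Taking the ratio of the determinants of the two Cartan matrices in
(iii) gives $(C^2)_F=-e/m$.
\end{de}

\begin{lemma}\label{H}
We have $h|_{F^\sharp}=u\gamma$ with $\ord\gamma=e$. The surface $H$ is normal
and is smooth outside $P$.
\end{lemma}

\begin{proof}
The coefficient of $C$ in the fundamental cycle of $F_Z$ is $1$, so the maximal
ideal of $F_Z$ has order $1$ along $C$ \cite{Art66}. The same holds for
$\mm\OOO_F$. Indeed, if $f$ is birational, then $H^0(\OOO_X)\to H^0(\OOO_F)$ is
onto by \ref{known}(i). Otherwise $F_Z$ is a singular double cover $z^2=b$ of
the smooth germ $Z$. Then $b\in\mm^2$, so the order of $z$ along $C$ is at
least that of $\mm$.

Thus $H|_F=C+\Gamma$ with $C\not\subset\Gamma$, and
$\Gamma\cdot C=-(C^2)_F=e/m$. The equation $\gamma=h/u$ of $\Gamma^\sharp$ has
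weight $e$, and $0<e<m$. Hence the contribution $(\ord\gamma)/m$ of $P$ to
$\Gamma\cdot C$ is at least $e/m$. It follows that $\ord\gamma=e$ and that
$\Gamma$ meets $C$ only at $P$. So $H\cap F$, and therefore $H$, is smooth
along $C\setminus\{P\}$. Off $C$ we apply Bertini's theorem. Finally, $H$ is
Cohen--Macaulay, hence normal.
\end{proof}

\begin{de}\label{blowup}\textbf{The blowup.}
Let $g$ be the blowup of $\CC^3/\muu_m$, respectively $\CC^4/\muu_4$, with
weights $\frac1m\sigma$. A tilde denotes proper transforms. The $i$-th chart
$W_i$ has coordinates $\epsilon$ and $y_j$, $j\ne i$, taken modulo
$\muu_{\sigma_i}$ acting with weights $-m$ and $\sigma_j$. On it, $g$ is the
substitution $y_j\mapsto\epsilon^{\sigma_j/m}y_j$ for all $j$, followed by
setting $y_i=1$. In particular, every element of $\mm$ becomes divisible by
$\epsilon$. We put
\[
\tilde h:=h/\epsilon=h_m+\epsilon h_{2m}+\epsilon^2h_{3m}+\cdots.
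\]
The exceptional divisor $E=\{\epsilon=0\}$ is $\PP(\sigma)$, and
$E|_E=\OOO(-m)$. Let $\Xi:=E|_{\tilde H}$. Let $\Xi_0\subset E$ be the
coordinate line with homogeneous coordinates $(y_1:y_2)$, and mark on it the
points
\[
O_1=(1:0),\qquad O_2=(0:1),\qquad Q=(1:1).
\]
The curve $\tilde C$ meets $E$ only at $Q$, and $E\cdot\tilde C=1$.
\end{de}

In both types we shall check the hypothesis of the next lemma.

\begin{lemma}\label{chart}
Put $r:=\sigma_1$. Suppose that along $\Xi_0\cap W_1$ the surface $\tilde H$ is
the $\muu_r$-quotient of a hypersurface
\[
\epsilon U+w=0
\]
in the coordinates $\epsilon,y_2,y_4$, where $U|_{y_4=0}=\unit(1-y_2^r)$, $w$
is divisible by $y_4$, and $w=\unit y_4^n$ at $Q$. Then:
\begin{enumerate}
\item[(i)]
$\tilde H$ is smooth along $\Xi_0\setminus\{O_1,O_2,Q\}$, and $O_1$ is the
$\mathrm A_{r-1}$-point $\CC^2_{y_2,y_4}/\muu_r(-1,1)$ with
$\Xi_0=\{y_4=0\}$;
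\item[(ii)]
$Q$ is an $\mathrm A_{n-1}$-point \textup(smooth if $n=1$\textup) whose
exceptional chain joins $\tilde C$ to $\Xi_0$, and $\Xi_0$ has multiplicity $n$
in $\Xi$;
\item[(iii)]
$\tilde C+\Xi_0$ is Cartier near $\tilde C$, and
$(\tilde C+\Xi_0)\cdot\tilde C=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At points of $\Xi_0\cap W_1$ other than $Q$, the function $U$ is a unit and we
can eliminate $\epsilon$. This gives (i). At $Q$ the functions $\epsilon,U,y_4$
are coordinates, $\tilde C=\{U=y_4=0\}$, and $\Xi_0=\{\epsilon=y_4=0\}$. This
gives (ii). It also shows that, near $\tilde C$, the divisor $\tilde C+\Xi_0$
is the restriction of $g^*F-\frac1mE$, whose equation at $Q$ is $y_4$. The
latter has degree $\frac1m-\frac1m=0$ on $\tilde C$.
\end{proof}

\section{Case (IC)}

\begin{de}\textbf{Setup.}
Let $(X,C)$ be as in Theorem \ref{main-IC}. Complete $h$ to a coordinate system
$h,h'$ on $Z$. The morphism $f$ is flat and $-K_X$ has degree $2$ on its
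fibers. Since $-K_X\cdot C=1/m$, the cycle of the fiber $\{h=h'=0\}$ is $2mC$.
By Lemma \ref{H},
\begin{equation}\label{hF}
h(y_1,y_2,0)=(y_1^{m-2}-y_2^2)(cy_1^2+\text{terms of higher $\sigma$-degree}),
\quad c\ne0.
\end{equation}
\end{de}

\begin{lemma}\label{newton}
Either $h$ contains the monomial $y_2y_4^2$, or $m=5$ and $h$ contains both
$y_4^5$ and $y_2^3y_4$.
\end{lemma}

\begin{proof}
The complete intersection $\{h=h'=0\}\subset\CC^3$ has cycle $2mC^\sharp$, and
$\ord y_1=2$. Hence $h(0,y_2,y_4)$ and $h'(0,y_2,y_4)$ have intersection
multiplicity $4m$. The ideal $\mathfrak a\subset\CC\{y_2,y_4\}$ generated by
all monomials of these two series therefore has multiplicity at most $4m$.
Recall that the multiplicity of a monomial ideal of finite colength in two
variables is twice the area under its Newton polygon (see
\cite[Appendix]{Tei04}).

As $h$ is general, each of the three monomials in the statement occurs in $h$
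if it occurs in $h'$. Suppose that $y_2y_4^2$ does not occur. A monomial
$y_2^iy_4^j$ is invariant exactly when $j\equiv2i\bmod m$, so
\[
\mathfrak a\subset\bigl(y_2^m,\ y_2^{(m+1)/2}y_4,\ y_2^2y_4^4,\ y_4^m\bigr).
\]
For $m\ge7$ all four exponents lie on the Newton polygon of the right-hand
side. Its multiplicity is then $m+2m+2m>4m$, a contradiction. For $m=5$ this
polygon has vertices $(5,0)$, $(3,1)$, $(0,5)$, and the multiplicity is
$5+15=4m$. So $\mathfrak a$ has the same polygon, and the monomials at its
vertices occur.
\end{proof}

\begin{de}
In particular $h_m\ne0$. The monomials of $\sigma$-degree $m$ are $y_1y_2$,
$y_2y_4^2$ and $y_1^iy_4^{m-2i}$, and \eqref{hF} excludes the first. Hence
\[
h_m=y_4^np,\qquad \Xi=n\Xi_0+\Xi',\qquad \Xi':=\{p=0\}\subset E,
\]
where $n\ge1$ and $p|_{y_4=0}$ is a nonzero monomial. Thus $p(Q)\ne0$. By
\eqref{hF}, Lemma \ref{chart} applies to $\tilde h=\epsilon U+h_m$.

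Let $\Phi$ be the cycle of the central fiber $\{h'=0\}$ of $\tilde H\to T$.
\end{de}

\begin{lemma}\label{fiber}
We have $\Phi=2m(\tilde C+\Xi_0)+\Phi'$, where $\Phi'\ge\Xi'$ has the same
support as $\Xi'$ and is defined in $E$ by a form of degree $2m-8$.
\end{lemma}

\begin{proof}
The support of $\Phi$ is $\tilde C\cup\Xi$, and $\Phi\ge\Xi$ because $\epsilon$
divides $h'$. The coefficient of $\tilde C$ is $2m$. Since
$\Phi\cdot\tilde C=0$, Lemma \ref{chart}(iii) shows that the coefficient of
$\Xi_0$ is also $2m$. Let $d$ be the degree of the form defining the rest of
$\Phi$. The nearby fibers miss $E=\PP(2,m-2,1)$, so
\[
0=E\cdot\Phi=2m-\frac{m(2m+d)}{2(m-2)}.
\]
This gives $d=2m-8$.
\end{proof}

\begin{proposition}
The index $m$ is $5$.
\end{proposition}

\begin{proof}
Let $m\ge7$. By Lemma \ref{newton}, $h_m$ contains $y_2y_4^2$. So $n\le2$, and
$p$ is linear in $y_2$ with coefficient a nonzero multiple of $y_4^{2-n}$. As
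$y_4\nmid p$, the form $p$ is irreducible. By Lemma \ref{fiber}, its degree
$m-n$ divides $2m-8$. Since $0<2m-8<2(m-n)$, we get $m-n=2m-8$. As $m$ is odd,
this means that $m=7$, $n=1$ and $\Phi'=\Xi'$.

Let $S=\{\tilde h=0\}\subset\CC^3_{y_1,y_4,\epsilon}$ be the $\muu_5$-cover of
$(\tilde H,O_2)$ in the chart $W_2$. It is smooth off the origin, by Lemma
\ref{H} and because $\Xi$ is reduced. The variables have weights $2,1,3$ and
$\tilde h$ has weight $2$ modulo $5$. So the only possible monomials of
$\tilde h$ of degree at most $3$ are
\[
y_1,\qquad y_4^2,\qquad \epsilon y_1^2,\qquad \epsilon^2y_4.
\]
The second is present. By \eqref{hF}, the first is absent and the third is
present. Thus $S$ is a Du Val singularity of type $\mathrm D$, and its class
group has order $4$.

On $S$, both $\Phi=14\Xi_0+\Xi'$ and $\Xi=\Xi_0+\Xi'$ are principal. Hence so
is $13\Xi_0$, and hence so is $\Xi_0$. But the preimage of $\Xi_0$ is the
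$y_1$-axis, and a smooth Cartier divisor cannot pass through a singular point.
\end{proof}

\begin{de}\label{toric}\textbf{The point $O_2$.}
Now $\Phi'$ is defined by a form of degree $2$ not divisible by $y_4$, which we
may take to be $x:=y_1+\lambda y_4^2$ with $\lambda\in\CC$. Therefore
$\Xi'=\Phi'$, $n=3$ and, after scaling, $h_5=xy_4^3$. By Lemma \ref{newton},
$h$ contains $y_2^3y_4$. The curve $\Xi'$ meets $\Xi_0$ only at $O_2$. At its
other points $\Xi$ is a smooth Cartier divisor, so $\tilde H$ is smooth there.

In the chart $W_2$ write
\[
\tilde h=\epsilon v+xy_4^3.
\]
The monomial $y_2^3y_4$ contributes a linear term $y_4$ to $v$. So
$\epsilon,v,x$ are coordinates, with $\muu_3$-weights $1,1,2$. By \eqref{hF},
$v=\unit x^2$ on $\Xi_0=\{\epsilon=y_4=0\}$. Consequently $y_4=\unit x^2$ on
$\{\epsilon=v=0\}$.

For fixed $x$, the function $\tilde h$ of $(\epsilon,v)$ thus has a
nondegenerate critical point with coordinates $O(x^5)$, and the critical value
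is $\unit x^7$. Apply the equivariant Morse lemma with parameter $x$. Since
$xy_4^3$ has order at least $4$, it changes $\epsilon$ and $v$ only by terms of
order at least $3$. After absorbing a unit in the first coordinate, we obtain
\[
(\tilde H,O_2)\simeq\{\epsilon'v'=x^7\}/\muu_3(1,1,2).
\]
Here $\Xi'=\{\epsilon'=x=0\}$. On $\Xi_0$ the function $v'$ has order $2$ in
$x$, and so $\epsilon'$ has order $5$.

This singularity is toric. Record a monomial valuation by its values on
$\epsilon',v',x$. The lattice then consists of the vectors $\frac13(a,b,c)$
with $a+b=7c$ and $a\equiv b\equiv-c\bmod3$. The primitive vectors of the
minimal resolution, with the two boundary rays included, are $\frac13$ times
\[
(21,0,3),\ (13,1,2),\ (5,2,1),\ (2,5,1),\ (1,13,2),\ (0,21,3).
\]
So the exceptional curves form a chain with self-intersections $-2,-3,-3,-2$.
The curve $\Xi'$ corresponds to the first ray, so it meets the first curve of
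the chain. With respect to its local parameter $x^3$, the curve $\Xi_0$ has
orders $\frac13(5,2,1)$. So it meets only the second curve, and does so
transversally.
\end{de}

\begin{de}\textbf{Proof of Theorem \ref{main-IC}.}
The singular points of $\tilde H$ are $Q$ of type $\mathrm A_2$, $O_1$ of type
$\mathrm A_1$, and $O_2$. By Lemma \ref{chart} and \ref{toric}, its minimal
resolution $\hat H$ carries a tree of smooth rational curves of the required
shape. It remains to find three self-intersection numbers.

The pullback of $\Phi=10\tilde C+10\Xi_0+\Xi'$ has multiplicities $10,10$ over
$Q$, multiplicity $5$ over $O_1$, and multiplicities $3,5,2,1$ over $O_2$. It
has degree zero on each of its components. So the proper transforms of
$\tilde C$, $\Xi_0$, $\Xi'$ have self-intersections
\[
-\tfrac{10}{10}=-1,\qquad -\tfrac{10+5+5}{10}=-2,\qquad -\tfrac31=-3.
\]
Thus $\hat H$ is also the minimal resolution of $H$, and $\Delta(H,C)$ is as
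stated. The general fiber of $\hat H\to T$ is $\PP^1$, so
$H^1(\OOO_{\hat H})=0$ and $(H,P)$ is rational. The other assertions are in
Lemma \ref{H}. \qed
\end{de}

\section{Case (IIB)}

\begin{de}\textbf{Setup.}
Let $(X,C)$ be as in Theorem \ref{main-IIB}. The ideal of $C^\sharp$ in
$X^\sharp$ is generated by the regular sequence $y_3,y_4$, and
$\OOO_{C^\sharp}=\CC\{t^2,t^3\}$. The part of weight $-j$ of this ring is
$t^{k_j}\CC\{t^4\}$, where
\[
(k_0,k_1,k_2,k_3)=(0,3,2,5).
\]
We allow substitutions $y_3\mapsto y_3+cy_4$ with $c$ an invariant function.
They preserve the description in \ref{setup} and the equation of $F$. They also
preserve the filtration by $\sigma$-degree, and hence the blowup $g$.
\end{de}

\begin{lemma}\label{normal-form}
After such a substitution, $h=y_3A+y_4^2B$ on $X^\sharp$, where $A$ and $B$ are
semi-invariants with $\ord A=3$ and $\ord B=2$.
\end{lemma}

\begin{proof}
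Suppose that $h=y_3A+y_4^jB$ with $1\le j\le3$ and $\ord A=3$. By Lemma
\ref{H}, this holds with $j=1$. Since $B$ has weight $-j$, it is divisible by
$A$ in $\CC\{t^2,t^3\}$ unless $j=2$ and $\ord B=2$. When it is divisible,
write $B=cA+y_3B'+y_4B''$ and take $y_3+cy_4^j$ as the new $y_3$. This gives an
expression of the same kind with $j+1$ in place of $j$. So if the lemma fails,
we arrive at $h\in(y_3,y_4^4)$.

In that case, for $1\le j\le4$, the complete intersection
$\{y_3=y_4^j=0\}\subset X^\sharp$ lies on $H^\sharp$. It has no embedded
points, so it is the divisor $jC^\sharp$ on $H^\sharp$. Consider the line
bundles
\[
L_j:=\OOO_H(-jC)/\OOO_H(-(j+1)C),\qquad 0\le j\le3,
\]
on $C$. Away from $P$, the bundle $L_j$ is the restriction of $\OOO_X(-jF)$. At
$P$ it is the invariant part of $\OOO_{C^\sharp}\,y_4^j$, which is generated by
$t^{k_j}y_4^j$. Since $F\cdot C=1/4$, we get $\deg L_j=-(j+k_j)/4$. These
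degrees are $0,-1,-1,-2$. Hence the subscheme $V=4C$ of $H$ has
$\chi(\OOO_V)=0$. This is impossible, because $H^0(\OOO_V)\ne0$ and
$H^1(\OOO_V)=0$.
\end{proof}

\begin{de}\label{curves}\textbf{The exceptional curves.}
Lift $A$ and $B$ to $\CC^4$, and use $y_3A+y_4^2B$ as the lift of $h$. Then $A$
contains $y_1$ and $B$ contains $y_2$. After scaling $h$,
\[
h_4=y_1y_3+y_2q(y_3,y_4)+\xi(y_3,y_4),\qquad q(0,1)\ne0,
\]
with forms $q$ and $\xi$ of degrees $2$ and $4$.

A linear factor $\ell$ of $\eta$, taken up to a scalar, defines a plane
$\Pi_\ell\simeq\PP(3,2,1)$ in $E$. Write $(y_3,y_4)=(az,bz)$ on it. Then
\[
h_4|_{\Pi_\ell}=z\bigl(ay_1+q(a,b)y_2z+\xi(a,b)z^3\bigr).
\]
The zero set consists of $\Xi_0=\{z=0\}$ and one more smooth rational curve
$\Xi_\ell$, which is a line in the affine plane
$\Pi_\ell\setminus\Xi_0=\CC^2_{y_1,y_2}$. There are two possibilities:
\begin{itemize}
\item
if $\ell\ne y_3$, that is, $a\ne0$, then $\Xi_\ell\cap\Xi_0=\{O_2\}$ and
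$E\cdot\Xi_\ell=-2$;
\item
if $\ell=y_3$, then $\Xi_\ell=\{q(0,1)y_2+\xi(0,1)y_4^2=0\}\subset\Pi_\ell$,
so $\Xi_\ell\cap\Xi_0=\{O_1\}$ and $E\cdot\Xi_\ell=-4/3$.
\end{itemize}
Also $E\cdot\Xi_0=-2/3$. Since $\{\eta=h_4=0\}\subset E$ is a curve, $\tilde H$
is the complete intersection
\[
\eta+\epsilon U=\tilde h=0,\qquad U:=\varphi_6+\epsilon\varphi_{10}+\cdots.
\]
Define $n\in\{2,3,4\}$ by letting $n-2$ be the multiplicity of $y_3$ as a
factor of $\eta$.
\end{de}

\begin{lemma}\label{sing}
\begin{enumerate}
\item[(i)]
Lemma \textup{\ref{chart}} applies with this $n$. If $y_3\mid\eta$, the
$\mathrm A_2$-chain over $O_1$ joins $\Xi_0$ to $\Xi_{y_3}$.
\item[(ii)]
The point $O_2$ is resolved by one smooth rational $(-4)$-curve $\Theta$. The
proper transforms of $\Xi_0$ and of the $\Xi_\ell$ with $\ell\ne y_3$ meet
$\Theta$ transversally at distinct points.
\item[(iii)]
If $P$ is simple, then $\tilde H$ is smooth off $\Xi_0$. If $\eta=\ell^2$, its
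singular points off $\Xi_0$ are the zeros of $\varphi_6$ on the affine line
$\Xi_\ell\setminus\Xi_0$, and a simple zero is an $\mathrm A_1$-point. On this
line $\varphi_6$ has degree $3$ if $\ell\ne y_3$, and degree $2$ if $\ell=y_3$.
\end{enumerate}
In particular, $\tilde H$ is normal.
\end{lemma}

\begin{proof}
(i) In $W_1$ we have $\tilde h=y_3\tilde A+y_4^2\tilde B$, where $\tilde A=1$
and $\tilde B=q(0,1)y_2$ on $\Xi_0$. So $\tilde h=0$ expresses $y_3$ as $y_4^2$
times a function that is a unit at $Q$. Then $w:=\eta(y_3,y_4)$ is divisible by
$y_4$ and equals $\unit y_4^n$ at $Q$, while $U|_{y_4=0}=1-y_2^3$. On the cover
$\CC^2_{y_2,y_4}$ of $O_1$, the curves $\Xi_0$ and $\Xi_{y_3}$ are the axes of
the equivariant coordinates $y_4$ and $q(0,1)y_2+\xi(0,1)y_4^2$.

(ii) In $W_2$ we have $U(O_2)=-1$, so the first equation expresses $\epsilon$
as a series of order $2$ in $y_1,y_3,y_4$. Since
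$\tilde h-h_4\in\epsilon\cdot(y_3,y_4)$, the quadratic part of the second
equation is $y_1y_3+q(y_3,y_4)$, which is nondegenerate. Thus $O_2$ is the
quotient of a node by $\pm1$. Blowing up the node and taking the quotient gives
$\Theta$. The curves in question lift to smooth curves through the node with
distinct tangents, namely $(1:0:0)$ and $(*:a:b)$.

(iii) Along $\Xi_\ell\setminus\Xi_0$ the threefold $\{\tilde h=0\}$ is smooth
and transversal to $\Pi_\ell$. So $\epsilon$, $\ell$ and a parameter on
$\Xi_\ell$ are coordinates on it. In these coordinates $\tilde H$ is given by
$\unit\ell+\epsilon U=0$ in the simple case, and by $\ell^2+\epsilon U=0$ in
the double case. It remains to note that $U=\varphi_6$ on $E$, and that on
$\Pi_\ell\setminus\Xi_0$
\begin{equation}\label{cubic}
\varphi_6=y_1^2-y_2^3+c_1y_1y_2+c_2y_2^2+c_3y_1+c_4y_2+c_6,\qquad c_i\in\CC.
\end{equation}
Our line has the form $y_2=\mathrm{const}$ exactly when $\ell=y_3$.
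\end{proof}

\begin{lemma}\label{vanishing}
We have $R^1g_*\OOO_{\tilde H}=0$ and $H^1(\OOO_{\tilde H})=0$.
\end{lemma}

\begin{proof}
The filtration of $\OOO_{\tilde H}$ by powers of $\epsilon$ has quotients
$\OOO_\Xi(4j)$, $j\ge0$. Here $\Xi=\operatorname{Proj}R$ for the graded
complete intersection $R=\CC[y_1,\dots,y_4]/(\eta,h_4)$, whose canonical module
is $R(2+4-7)=R(-1)$. So $H^1(\OOO_\Xi(4j))$ is dual to $R_{-1-4j}=0$. The
theorem on formal functions gives the first equality. The second follows,
because $H$ is normal and $H^1(\OOO_H)=0$.
\end{proof}

\begin{lemma}\label{bertini}
Let $\eta=\ell^2$. For general $h$, all zeros of $\varphi_6$ on
$\Xi_\ell\setminus\Xi_0$ are simple.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the reduced affine cubic defined by \eqref{cubic}. It is the
singular locus of $\tilde X\setminus\Xi_0$, so it does not depend on $h$. The
functions $h'/\epsilon$, $h'\in\mm$, cut out a linear system on $\Lambda$, and
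the member given by $h$ is $\Lambda\cap\Xi_\ell$. By Bertini's theorem it
suffices to show that this system has no base points. So we look for an $h'$
such that $h'/\epsilon$ has no zero on $\Lambda\cap\Xi_\ell$.

We have $\Xi=n\Xi_0+2\Xi_\ell$ with $n=2$ or $4$. If $n=2$, let
$D\subset\tilde H$ be a small disc meeting $\Xi_\ell$ transversally at a point
outside $\Xi_0\cup\Lambda$. If $n=4$, let $D=0$. Put
\[
G:=\Xi+4\Xi_0+(n+4)\tilde C+D.
\]
This divisor is Cartier off $\Xi_0$. Near $\tilde C$ it equals
$(n+4)(\tilde C+\Xi_0)$, so it is Cartier there and $G\cdot\tilde C=0$. At
$O_1$ it has the invariant equation $\epsilon y_4^4$. At $O_2$ the function
$\epsilon$ is invariant and the class group is $\ZZ/4$. So $G$ is Cartier
everywhere.

By Lemma \ref{sing}, $\tilde C\cdot\Xi_0=1/n$, and $\Xi_0\cdot\Xi_\ell$ is
$1/4$ for $n=2$ and $1/3$ for $n=4$. From $\Xi\cdot\Xi_0=-2/3$ we get
$\Xi_0^2=-7/12$ and $-1/3$, respectively. Hence
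\[
\begin{array}{lll}
n=2:&\quad G\cdot\Xi_0=-\frac23-\frac73+3=0,&\quad G\cdot\Xi_\ell=-2+1+1=0,\\[4pt]
n=4:&\quad G\cdot\Xi_0=-\frac23-\frac43+2=0,&\quad G\cdot\Xi_\ell=-\frac43+\frac43=0.
\end{array}
\]
By Lemma \ref{vanishing} and the exponential sequence, a line bundle on the
germ $\tilde H$ is determined by its degrees on the components of
$\tilde C\cup\Xi$. So $G$ is the divisor of a function. This function descends
to the normal surface $H$ and, as $R^1f_*\OOO_X=0$, extends to some $h'\in\mm$.
The divisor $G-\Xi$ misses $\Lambda\cap\Xi_\ell$, as required.
\end{proof}

\begin{de}\textbf{Proof of Theorem \ref{main-IIB}.}
By Lemmas \ref{sing} and \ref{bertini}, all singularities of $\tilde H$ are Du
Val, except for the quotient singularity $O_2$. With Lemma \ref{vanishing},
this shows that $(H,P)$ is rational. Normality and smoothness outside $P$ were
proved in Lemma \ref{H}.

Let $\pi:\hat H\to\tilde H$ be the minimal resolution. The discrepancy of $E$
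over $\CC^4/\muu_4$ is $\frac34$, and the two equations of $H$ have orders
$\frac12$ and $1$ along $E$. By adjunction,
\[
K_{\hat H}=\pi^*\bigl(g^*K_H-\tfrac34\Xi\bigr)-\tfrac12\Theta.
\]
So the degrees of $K_{\hat H}$ on the proper transforms of $\tilde C$, $\Xi_0$,
$\Xi_\ell$ with $\ell\ne y_3$, and $\Xi_{y_3}$ are
\[
-\tfrac14-\tfrac34=-1,\qquad \tfrac12-\tfrac12=0,\qquad
\tfrac32-\tfrac12=1,\qquad 1.
\]
Their self-intersections are therefore $-1,-2,-3,-3$. Hence $\hat H$ is the
minimal resolution of $H$, and $\Delta(H,C)$ is obtained from
\[
\begin{graph}
\bullet&\lin&\overbrace{\circ\lin\cdots\lin\circ}^{n-1}&\lin&
\overset{\Xi_0}\circ&\lin&\circ&\lin&\circ\\[-3pt]
&&&&|\\[-3pt]
&&&&\underset4\circ
\end{graph}
\]
by adding one $(-3)$-vertex for each distinct linear factor $\ell$ of $\eta$.
This vertex is joined to the right-hand end if $\ell=y_3$, and to the
$(-4)$-vertex otherwise. If $\eta=\ell^2$, it also carries pairwise disjoint
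$(-2)$-curves: two if $\ell=y_3$, and three otherwise.

For a simple point we have $n=2$ or $3$, which gives the graphs \ref{A2} and
\ref{smooth}. For a double point we have $n=2$ or $4$, which gives \ref{D4} and
\ref{conic}.

Successive contractions of $(-1)$-curves turn these four graphs into
$\mathrm A_2$, the empty graph, $\mathrm D_4$, and a chain with
self-intersections $-2,-1,-2$. The last is not negative definite, so there $T$
is a curve and $f$ is a $\QQ$-conic bundle.

The first three configurations are negative definite, so they cannot support a
fiber, and $f$ is birational. As $f_*\OOO_H=\OOO_Z/(h)$, the surface $T$ is
normal, and so $(T,o)$ has the stated type. In particular $(Z,o)$ is at worst a
hypersurface singularity, and $K_Z$ is Cartier. If $f$ contracted no divisor,
we would have $K_X=f^*K_Z$, contrary to $K_X\cdot C<0$. So $f$ is divisorial.
\qed
\end{de}

\end{document}
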